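\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newenvironment{romlist}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Fun}{\mathscr{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\flip}{\mathsf{T}}
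\newcommand{\Sym}{\mathrm{S}}
\newcommand{\acts}{\mathbin{\triangleright}}

\title{Strongly Positive Drinfel'd Twists for Arbitrary Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Hermitian Drinfel'd twist of a Lie algebra over an ordered field is equivalent to a strongly positive twist. No Kähler structure is needed, the $r$-matrix may be degenerate, and the dimension may be infinite. The strongly positive twists in a given class have as first order terms exactly the tensors $\frac12(s+\I r)$ with $s+\I r\ge0$. Over an ordered ring and in finite rank, strongly positive twists still exist in every class, and the description of the first order terms persists if $r$ is invertible. An example shows that it fails over general ordered rings.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformation quantization \cite{BFFLS} replaces the product of an algebra of classical observables by a formal power series of products. When a Lie algebra $\g$ acts by derivations on an associative algebra $(\A,\mu)$, such a series can be obtained from the symmetry alone. A \emph{Drinfel'd twist} is a series $\F=1\otimes1+tF_1+\cdots$ with coefficients in the tensor square of the universal enveloping algebra, subject to
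\begin{equation}\label{eq:twist}
(\Delta\otimes\id)(\F)(\F\otimes1)=(\id\otimes\Delta)(\F)(1\otimes\F),
\qquad(\epsilon\otimes\id)\F=1=(\id\otimes\epsilon)\F .
\end{equation}
It deforms all such algebras at once through the \emph{universal deformation formula}
\begin{equation}\label{eq:udf}
a\star_\F b=\mu(\F\acts(a\otimes b)),
\end{equation}
see \cite{Dr,GZ}. The antisymmetric part of $F_1$ is a classical $r$-matrix. Drinfel'd \cite{Dr} showed that all $r$-matrices arise in this way, and Halbout \cite{Hal} classified the twists. For non-degenerate $r$-matrices, Esposito, Schnitzer and Waldmann \cite{ESW} obtained both results from a Fedosov construction. The convergence of \eqref{eq:udf} was recently studied in \cite{EHW}.

To have states, one needs $\A$ to be a $^*$-algebra and one needs positive functionals for the deformed product. Following \cite{BW00}, a Hermitian deformation is \emph{positive} if each positive functional of $\A$ becomes positive for $\star$ after adding higher order corrections. It is \emph{completely positive} if the same holds for all matrix algebras over $\A$, and \emph{strongly positive} if no corrections are needed. Hermitian deformations need not be positive in general \cite{BW05}.

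For universal deformation formulas, positivity was established in the abelian case in \cite{BW00}, with a $C^*$-algebraic counterpart in \cite{KNW}. The most general result we know is \cite[Thm.~6.7]{ESW}: if $\g$ is finite-dimensional, $r$ is non-degenerate and $(\g,r)$ carries a \emph{Kähler structure}, then the Fedosov twists of Wick type give strongly positive deformations. The last hypothesis is restrictive. It already fails for the four-dimensional nilpotent Lie algebra of Example~\ref{ex:KT}.

In this paper we remove all three hypotheses and find the exact condition which replaces them. Let $\g$ be any Lie algebra over an ordered field, and let $\F$ be any Hermitian twist, with $r$-matrix $r$. Theorem~\ref{thm:field} states that $\F$ is equivalent to a strongly positive twist. More precisely, the first order terms of the strongly positive twists equivalent to $\F$ form the non-empty set
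\begin{equation}\label{eq:cone}
\bigl\{\tfrac12(s+\I r)\;\big|\;s\in\Sym^2\g,\ s+\I r\ge0\bigr\}.
\end{equation}
Thus the uncertainty relation $s+\I r\ge0$ is the only constraint, also on the boundary of \eqref{eq:cone}, where the Kähler structures lie. In particular, every Hermitian universal deformation formula is a completely positive deformation. We make no claim that the twists obtained are of Wick type.

The setting of \cite{ESW} is that of a free Lie algebra module of finite rank over an ordered \emph{ring}. There we prove that every Hermitian twist is still equivalent to a strongly positive one, for arbitrary $r$. All of \eqref{eq:cone} is attained if $r$ is invertible, as assumed in \cite{ESW} (Theorem~\ref{thm:ring}). One might hope that \eqref{eq:cone} is attained over every ordered ring, but this is false (Proposition~\ref{prop:counter}). Infinite rank over rings other than fields is not treated.

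Several ingredients come from earlier work. Viewing a twist as an invariant star product is Drinfel'd's idea \cite{Dr}, and Gaussian functionals on Weyl algebras are used as in \cite{BW00}. Bursztyn and Waldmann \cite{BW05} proved that Hermitian star products on Poisson manifolds are completely positive. For finite-dimensional real $\g$, the bare existence of a strongly positive representative can be extracted from their proof together with our Lemma~\ref{lem:state}. That argument does not determine the first order terms. The analogue of \eqref{eq:cone} for Berezin--Toeplitz quantizations of closed symplectic manifolds is due to Ioos, Kazhdan and Polterovich \cite[Thm.~4.1]{IKP}, who also enlarge the symmetric part by a heat flow, as we do in Lemma~\ref{lem:heat}. Finally, we split off canonical pairs as in Weinstein's theorem \cite{Wei} and its formal quantum versions \cite{Los,SX}. The additional observation is that invariance lets this splitting continue through all orders of $t$, until only a commutative algebra is left.

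Section~\ref{sec:setup} reduces the problem to finding a single positive functional. Section~\ref{sec:darboux} contains the splitting, and Section~\ref{sec:field} the main theorem. Ordered rings are discussed in Section~\ref{sec:ring}. Two computations are deferred to the appendix.

\section{The Algebraic Set-Up}\label{sec:setup}

Let $\R$ be an ordered commutative ring containing $\mathbb Q$, and let $\C=\R(\I)$. The parameter $t$ is real, and $\R[[t]]$ is ordered by the sign of the lowest non-zero coefficient. A $t$-adic limit of non-negative series is non-negative. Positive semi-definite Hermitian matrices over $\C$ or $\C[[t]]$ can be diagonalized over the quotient field. Hence they satisfy the Cauchy--Schwarz inequality, tensor products preserve semi-definiteness and definiteness, and $\sum_{a,b}M^{ab}N_{ab}\ge0$ for any two of them.

Let $\g$ be a Lie algebra over $\R$ which is free as a module, and let $\U$ be the universal enveloping algebra of $\g_\C=\g\otimes\C$. We write $u\mapsto\bar u$ for the antilinear automorphism of $\U$ fixing $\g$, and $\flip$ for the flip. For functionals we put $\bar f(u)=\overline{f(\bar u)}$, and for a two-tensor $G$ we put $G(f,h)=(f\otimes h)(G)$. For $\pi\in\g_\C\otimes\g_\C$, the notation $\pi\ge0$ means $\pi(\bar\zeta,\zeta)\ge0$ for all $\zeta\in\g_\C^*$, and $\pi>0$ means strict inequality for $\zeta\neq0$. A \emph{$^*$-action} on a $^*$-algebra $\A$ over $\C$ is an action of $\g$ by derivations commuting with the involution, so that $(u\acts a)^*=\bar u\acts a^*$.

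\begin{definition}[Strongly positive twist]
A twist $\F\in(\U\otimes\U)[[t]]$ is Hermitian if $\bar\F=\flip\F$. A Hermitian twist is strongly positive if $\omega_0(a^*\star_\F a)\ge0$ for every $^*$-algebra $\A$ with $^*$-action, every positive linear functional $\omega_0$ of $\A$ and every $a\in\A[[t]]$. Two twists are $^*$-equivalent if
\begin{equation}\label{eq:equiv}
\F'=\Delta(P)\,\F\,(P^{-1}\otimes P^{-1})
\end{equation}
for some $P\in\U[[t]]$ with $P=\bar P=1+O(t)$ and $\epsilon(P)=1$.
\end{definition}

We use the Hochschild--Kostant--Rosenberg theorem in the following form \cite[App.~A]{ESW}. If $c\in\U\otimes\U$ satisfies
\begin{equation}\label{eq:cocycle}
c\otimes1+(\Delta\otimes\id)c=1\otimes c+(\id\otimes\Delta)c,
\end{equation}
then $c-\flip c\in\Lambda^2\g_\C$, and if $c=\flip c$, then $c=\Delta(v)-v\otimes1-1\otimes v$ for some $v\in\U$. This holds in any rank, since $\U$ is isomorphic to the symmetric coalgebra and $c$ involves only finitely many basis vectors. In particular, a Hermitian twist has an $r$-matrix $r\in\Lambda^2\g$, defined by $F_1-\flip F_1=\I r$. Being Hermitian and the value of $r$ are preserved by \eqref{eq:equiv}.

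From now on $\F$ is a Hermitian twist. The dual $\Fun=\U^*$ is the commutative $^*$-algebra of formal functions on the group, with unit $1=\epsilon$ and $^*$-action $(X\acts f)(u)=f(uX)$. Let $\Q=\operatorname{Hom}_\C(\U,\C[[t]])$ be its deformation by \eqref{eq:udf}. Its product is
\begin{equation}
(f\star h)(u)=(f\otimes h)(\Delta(u)\F).
\end{equation}
For $X\in\g$, the map $(D_Xf)(u)=f(Xu)$ is a derivation of $\Q$. A Poincaré--Birkhoff--Witt (PBW) basis identifies $\Q$ with a product of copies of $\C[[t]]$, and we use the product of the $t$-adic topologies. Then $\Q$ is complete, and $\star$ and $D_X$ are continuous. The continuous $\C[[t]]$-linear functionals are the evaluations at elements of $\U[[t]]$.

Put $\delta(f)=f(1)$, and let $\M=\{f\mid\delta(f)\in t\C[[t]]\}$, a closed ideal containing $t$. All powers, such as $\M^k$, refer to $\star$. Let $df\in\g_\C^*$ be the restriction to $\g_\C$ of $f$ modulo $t$. Then
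\begin{equation}\label{eq:comm}
\delta([f,h])=\I t\,r(df,dh)+O(t^2).
\end{equation}
The next lemma, proved in the appendix, guarantees the convergence of the series used below.

\begin{lemma}\label{lem:nil}
Every neighbourhood of $0$ in $\Q$ contains $\M^k$ for large $k$.
\end{lemma}

Strong positivity can be tested on the single functional $\delta$:

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{romlist}
\item $\F$ is strongly positive.
\item $\delta(\bar f\star f)=\F(\bar f,f)\ge0$ for all $f\in\Q$.
\end{romlist}
If $\R$ is a field, they hold if and only if $\F=\sum_kc_k\,\bar u_k\otimes u_k$, a finite or $t$-adically convergent sum with $u_k\in\U[[t]]$ and $0<c_k\in\R[[t]]$.
\end{proposition}

\begin{proof}
Since $\delta$ is positive on $\Fun$, \textit{i.)} implies \textit{ii.)}.

Assume \textit{ii.)}, and write $\F=\sum F^{\alpha\beta}e_\alpha\otimes e_\beta$ in a real PBW basis. All finite principal submatrices of $(F^{\alpha\beta})$ are positive semi-definite, and only finitely many entries are non-zero modulo any $t^N$. A positive functional $\omega_0$ of $\A$ is positive on $\A[[t]]$ with the undeformed product. Indeed, for $b=\sum t^kb_k$, Cauchy--Schwarz shows that coefficients with $\omega_0(b_k^*b_k)=0$ do not contribute to $\omega_0(b^*b)$, and the first remaining one gives a positive leading term. Hence $N_{\alpha\beta}=\omega_0((e_\alpha\acts a)^*(e_\beta\acts a))$ is positive semi-definite too. So $\omega_0(a^*\star_\F a)=\sum F^{\alpha\beta}N_{\alpha\beta}$ is a limit of non-negative series.

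Let $\R$ be a field. A sum of the stated form clearly satisfies \textit{ii.)}. Conversely, choose a diagonal entry $c=F^{\alpha\alpha}$ of least $t$-order. By Cauchy--Schwarz it divides all entries, so $u=c^{-1}\sum_\beta F^{\alpha\beta}e_\beta$ lies in $\U[[t]]$. The Schur complement $\F-c\,\bar u\otimes u$ is positive semi-definite, its $\alpha$-th row vanishes, and no diagonal entry has lower order than before. Repeating this, the remainder vanishes modulo any given $t^N$ after finitely many steps.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\F$ is strongly positive, then $\delta(\M^k)\subseteq t^{\lceil k/2\rceil}\C[[t]]$ for all $k$. Moreover, $F_1=\frac12(s+\I r)$ with $s\in\Sym^2\g$ and $s+\I r\ge0$.
\end{lemma}

\begin{proof}
Let $\nu(k)$ be the least $t$-order of a value of $\delta$ on $\M^k$, where $\M^0=\Q$. This sequence is non-decreasing, starts at $0$, and tends to $\infty$ by Lemma~\ref{lem:nil}. Cauchy--Schwarz gives
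\[
2\nu(k+l)\ge\nu(2k)+\nu(2l).
\]
Taking $l=k+2$ shows that $\nu(2k)=\nu(2k+2)<\infty$ would force the sequence to be eventually constant. Hence $\nu(2k)\ge k$, and $l=k+1$ gives $\nu(2k+1)\ge k+1$.

For $f,g,h\in\Fun$ vanishing at $1$, we get $F_1(fg,h)=0$ from $\delta(f\star g\star h)=tF_1(fg,h)+O(t^2)$. Together with the normalization in \eqref{eq:twist}, this says that the first leg of $F_1$ is primitive. Since $F_1$ is Hermitian, it lies in $\g_\C\otimes\g_\C$ and has the stated form. Finally, $\delta(\bar f\star f)=tF_1(\overline{df},df)+O(t^2)$ gives $F_1\ge0$.
\end{proof}

By a \emph{state} we mean a continuous $\C[[t]]$-linear functional $\omega$ on $\Q$ with $\omega(1)=1$, $\omega\equiv\delta\bmod t$, and $\omega(\bar f\star f)\ge0$ for all $f$.

\begin{lemma}\label{lem:state}
Let $\omega(f)=f(P)$ be a state. Then \eqref{eq:equiv} is a strongly positive twist which is $^*$-equivalent to $\F$, and
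\begin{equation}\label{eq:first}
\omega(f\star h)=tF_1'(df,dh)+O(t^2)\qquad\text{for } f,h\in\M .
\end{equation}
\end{lemma}

\begin{proof}
A positive functional on a unital $^*$-algebra is real, so $P=\bar P$. The other two conditions give $\epsilon(P)=1$ and $P=1+O(t)$. We have $\omega(f\star h)=\F'(P\acts f,P\acts h)$, and $f\mapsto P\acts f$ is a real bijection. Now apply Proposition~\ref{prop:criterion} and Lemma~\ref{lem:necessary} to $\F'$.
\end{proof}

Our states will come from Gaussians. Let $\rho$ be an antisymmetric and $\sigma$ a symmetric finite matrix over $t\R[[t]]$. On $\C[[t]][[y]]$, consider the Weyl--Moyal product and the functional
\begin{equation}\label{eq:gauss}
a\circ b=\mu\bigl(\mathrm e^{\frac\I2\rho^{jk}\partial_j\otimes\partial_k}(a\otimes b)\bigr),
\qquad\gamma(a)=(Ga)(0),\qquad G=\mathrm e^{\frac14\sigma^{jk}\partial_j\partial_k}.
\end{equation}
The Leibniz rule gives
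\begin{equation}\label{eq:wick}
\gamma(\bar a\circ a)=\sum_{m=0}^\infty\frac1{2^mm!}\,(\sigma+\I\rho)^{\otimes m}\bigl(\overline{\partial^mGa(0)},\,\partial^mGa(0)\bigr).
\end{equation}
Thus $\gamma$ is positive if $\sigma+\I\rho\ge0$, and $\gamma(y^j\circ y^k)=\frac12(\sigma+\I\rho)^{jk}$.

For elements $y^j$ of an algebra, $y^{(\alpha)}$ denotes the totally symmetrized monomial with multi-index $\alpha$. Recall that if $[y^j,y^k]=\I\rho^{jk}$, these monomials multiply according to $\circ$.

\section{Darboux Systems}\label{sec:darboux}

In this section and the next, $\R$ is an ordered field and $\g$ is arbitrary.

\begin{definition}[Darboux system]
Let $y$ be a finite tuple of real elements of $\M$ with $[y^j,y^k]=\I\rho^{jk}$, where $\rho^{jk}\in t\R[[t]]$, and let $\B$ be its commutant in $\Q$. We call $y$ a Darboux system if every $f\in\Q$ has a unique expansion
\begin{equation}\label{eq:expansion}
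f=\sum_\alpha y^{(\alpha)}\star f_\alpha,\qquad f_\alpha\in\B,
\end{equation}
and each $f_\alpha$ depends continuously on $f$.
\end{definition}

In this case $\Q$ is the Weyl--Moyal algebra $\B[[y]]$ with coefficients in $\B$. The commutant is a closed unital $^*$-subalgebra with $\B\cap t\Q=t\B$. The empty tuple is a Darboux system.

In the next two lemmas, $y$ is a Darboux system with $[\B,\B]\subseteq t^N\B$ for some $N\ge1$. On $\B$ we write $\{\cdot,\cdot\}=(\I t^N)^{-1}[\cdot,\cdot]$. The first lemma is where the invariance of $\star$ enters.

\begin{lemma}\label{lem:pair}
Either $[\B,\B]\subseteq t^{N+1}\B$, or there are real $q,p\in\B\cap\M$ with $\{q,p\}=1$.
\end{lemma}

\begin{proof}
Suppose first that $\{\B,\B\}\subseteq\M$. Let $J\subseteq\M$ be the closed ideal of $\Q$ generated by $\{\B,\B\}$. For $f\in\Q$ and $b\in\B$, the expansion \eqref{eq:expansion} gives
\[
[f,b]=\I t^N\sum_\alpha y^{(\alpha)}\star\{f_\alpha,b\}\in t^NJ .
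\]
So for $X\in\g$ and $b,b'\in\B$ we have $\I t^ND_X\{b,b'\}=[D_Xb,b']+[b,D_Xb']\in t^NJ$. Hence $J$ is stable under all $D_X$. For $f\in J$ it follows that
\[
f(X_1\cdots X_k)=\delta(D_{X_k}\cdots D_{X_1}f)\in t\C[[t]].
\]
Therefore $J\subseteq t\Q$, and $\{\B,\B\}\subseteq t\B$.

Otherwise, by taking real and imaginary parts, subtracting constants and rescaling, we find real $q,z\in\B\cap\M$ with $w=\{q,z\}\in1+\M$. By Lemma~\ref{lem:nil}, $w$ is invertible in $\B$. Define operators on $\B$ by $\partial=\{q,\cdot\}$, $Lf=w^{-1}\star\partial f$ and
\[
Hf=\sum_{k=0}^\infty\frac{(-1)^k}{(k+1)!}\,z^{k+1}\star L^k(w^{-1}\star f).
\]
Modulo $t$ the algebra $\B$ is commutative and $L$ is a derivation with $Lz=1$. The sum for $LHf$ therefore telescopes to $w^{-1}\star f$ modulo $t$. So $\partial H\equiv\id\bmod t$, and $\partial H$ is invertible. Hence $\partial p=1$ has a solution. Take its real part and subtract a constant.
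\end{proof}

\begin{lemma}\label{lem:split}
If $q,p\in\B\cap\M$ are real and $\{q,p\}=1$, then $(y,q,p)$ is a Darboux system.
\end{lemma}

\begin{proof}
The continuous derivations $\partial_q=\{\cdot,p\}$ and $\partial_p=\{q,\cdot\}$ of $\B$ commute. They satisfy $\partial_qq=\partial_pp=1$ and $\partial_qp=\partial_pq=0$. Put
\[
E_qf=\sum_k\frac{(-q)^k}{k!}\star\partial_q^kf .
\]
This is a continuous projection onto $\ker\partial_q$ with $E_q(q\star f)=0$. The binomial formula gives $f=\sum_k\frac{q^k}{k!}\star E_q\partial_q^kf$. Applying $E_q\partial_q^k$ shows that this is the only expansion of $f$ in powers of $q$ with coefficients in $\ker\partial_q$.

Repeat the argument with $p$ inside $\ker\partial_q$. We get a unique expansion $f=\sum q^k\star p^l\star f_{kl}$ with continuous coefficients in the commutant of $(y,q,p)$. The passage from ordered to symmetrized monomials is given by the invertible operator $\exp(\frac\I2t^N\partial_q\partial_p)$. Inserting the result into \eqref{eq:expansion} proves the claim.
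\end{proof}

An \emph{$N$-character} of $\B$ is a real, continuous, $\C[[t]]$-linear functional $\lambda$ on $\B$ which is multiplicative modulo $t^N$ and satisfies $\lambda(1)=1$ and $\lambda\equiv\delta\bmod t$.

\begin{lemma}\label{lem:char}
Let $\B$ be the commutant of a Darboux system, with $[\B,\B]\subseteq t^{N+1}\B$. Then every $N$-character of $\B$ is congruent modulo $t^N$ to an $(N+1)$-character.
\end{lemma}

\begin{proof}
Let $\lambda$ be an $N$-character, and put $\kappa(b,b')=\lambda(b\star b')-\lambda(b)\lambda(b')\in t^N\C[[t]]$. By associativity,
\[
\kappa(b\star b',b'')+\kappa(b,b')\lambda(b'')=\kappa(b,b'\star b'')+\lambda(b)\kappa(b',b'').
\]
Let $E\colon\Q\to\B$ pick out the coefficient with $\alpha=0$ in \eqref{eq:expansion}. It is a real continuous projection. Modulo $t$ it is multiplicative and preserves $\delta$. Hence
\[
c(f,h)=t^{-N}\kappa(Ef,Eh)\bmod t
\]
defines a bilinear form on $\Fun$. By continuity it depends on finitely many PBW coordinates, so $c\in\U\otimes\U$. The identity above becomes \eqref{eq:cocycle}, and the hypothesis on $\B$ makes $c$ symmetric and real. Thus $c=\Delta(v)-v\otimes1-1\otimes v$ with $v=\bar v$, and $c(1,1)=0$ gives $\epsilon(v)=0$. The functional $b\mapsto\lambda(b)-t^Nb(v)$ is the required $(N+1)$-character.
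\end{proof}

\section{Strongly Positive Twists over Ordered Fields}\label{sec:field}

We first treat symmetric parts which vanish on the kernel of $r$.

\begin{proposition}\label{prop:leaf}
Let $s\in\Sym^2\g$ with $s+\I r\ge0$, and suppose that $r(\beta,\cdot)=0$ implies $s(\beta,\cdot)=0$ for $\beta\in\g^*$. Then $\F$ is $^*$-equivalent to a strongly positive twist with first order term $\frac12(s+\I r)$.
\end{proposition}

\begin{proof}
For each $N\ge1$ we construct a Darboux system $y_N$ whose commutant satisfies $[\B_N,\B_N]\subseteq t^N\B_N$, and an $N$-character $\lambda_N$ of $\B_N$. We start with the empty system and $\lambda_1=\delta$.

Suppose $y_N$ and $\lambda_N$ are given. As long as the current commutant is not commutative modulo $t^{N+1}$, Lemma~\ref{lem:pair} provides a pair in it with $[q,p]=\I t^N$. After subtracting elements of $t\R[[t]]$ we have $\lambda_N(q)=\lambda_N(p)=0$, and we adjoin the pair by Lemma~\ref{lem:split}. This stops after finitely many steps. Indeed, the coefficient of $t^N$ in $\delta([f,h])=(\F-\flip\F)(f,h)$ is a $\C$-bilinear form of finite rank, and it is non-degenerate on the span of the new pairs. Call the tuple of new elements the $N$-th block, and let $y_{N+1}$ be $y_N$ extended by it. Lemma~\ref{lem:char} gives $\lambda_{N+1}$ with $\lambda_{N+1}\equiv\lambda_N\bmod t^N$ on $\B_{N+1}$.

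Next we choose a block diagonal covariance $\sigma$. On the first block we have $\rho^{jk}=t\,r(dy^j,dy^k)$ by \eqref{eq:comm}, and we put $\sigma^{jk}=t\,s(dy^j,dy^k)$. On the $N$-th block, for $N\ge2$, we take $t^N$ times the unit matrix. Then $\sigma+\I\rho\ge0$. With the Gaussian \eqref{eq:gauss} and the expansion \eqref{eq:expansion} for $y=y_N$, define
\[
\omega_N(f)=\gamma(\hat f),\qquad\hat f=\sum_\alpha\lambda_N(f_\alpha)\,y^\alpha\in\C[[t]][[y]].
\]
This functional is continuous and unital, and $\omega_N\equiv\delta\bmod t$. The map $f\mapsto\hat f$ is a $^*$-homomorphism modulo $t^N$. So by \eqref{eq:wick}, $\omega_N(\bar f\star f)$ is congruent modulo $t^N$ to a non-negative series.

We claim that $\omega_{N+1}\equiv\omega_N\bmod t^N$. Let $z$ be the $N$-th block, and expand $b\in\B_N$ as $b=\sum_\beta z^{(\beta)}\star b_\beta$ with $b_\beta\in\B_{N+1}$. Since $\lambda_N$ vanishes on $z$, and $\gamma(z^\beta)=O(t^N)$ for $\beta\ne0$, we have
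\[
\lambda_N(b)\equiv\lambda_N(b_0)\equiv\sum_\beta\gamma(z^\beta)\lambda_{N+1}(b_\beta)\mod t^N .
\]
The claim follows because $\gamma$ factorizes over the blocks. Hence the $\omega_N$ converge to a state $\omega$, and Lemma~\ref{lem:state} gives a strongly positive twist $\F'$.

It remains to compute $F_1'$, for which \eqref{eq:first} allows us to use $\omega_2$. By \eqref{eq:expansion}, $\g_\C^*$ is spanned by the $dy^j$ from the first block and the $db$ with $b\in\B_2\cap\M$. On pairs $(dy^j,dy^k)$, the tensors $F_1'$ and $\frac12(s+\I r)$ agree by the choice of $\sigma$. For $b\in\B_2\cap\M$ we have $\omega_2(\bar b\star b)\equiv|\lambda_2(b)|^2\equiv0\bmod t^2$, so $db$ is in the kernel of $F_1'\ge0$. Also $[b,\Q]\subseteq t^2\Q$ by \eqref{eq:expansion}. By \eqref{eq:comm}, $db$ is in the kernel of $r$, and hence in that of $s$. Since both tensors are Hermitian, they coincide.
\end{proof}

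\begin{lemma}\label{lem:heat}
Let $\F$ be strongly positive, $x\in\g$ and $0\le c\in\R$. Then $\F$ is $^*$-equivalent to a strongly positive twist with first order term $F_1+\frac c2\,x\otimes x$.
\end{lemma}

\begin{proof}
For $P=\exp(\frac{ct}4x^2)$ we have $\Delta(P)=(P\otimes P)\exp(\frac{ct}2x\otimes x)$. With $f_k(u)=f(Px^ku)$, this gives
\[
(\bar f\star f)(P)=\sum_k\frac{(ct/2)^k}{k!}\,\F(\bar f_k,f_k)\ge0 .
\]
So Lemma~\ref{lem:state} applies, and the first order term is read off from \eqref{eq:equiv}.
\end{proof}

\begin{theorem}[Strongly positive twists]\label{thm:field}
Let $\g$ be a Lie algebra of any dimension over an ordered field, and let $\F$ be a Hermitian twist with $r$-matrix $r$.
\begin{romlist}
\item $\F$ is $^*$-equivalent to a strongly positive twist.
\item The first order terms of the strongly positive twists $^*$-equivalent to $\F$ are exactly the tensors $\frac12(s+\I r)$ with $s\in\Sym^2\g$ and $s+\I r\ge0$.
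\end{romlist}
\end{theorem}

\begin{proof}
The condition in \textit{ii.)} is necessary by Lemma~\ref{lem:necessary}. Conversely, let $s+\I r\ge0$. Suppose that some $\beta\in\g^*$ has $r(\beta,\cdot)=0$ and $s(\beta,\beta)>0$. Put
\[
x=(\beta\otimes\id)(s),\qquad s'=s-s(\beta,\beta)^{-1}x\otimes x .
\]
Then $s'+\I r\ge0$ by Cauchy--Schwarz, and $s'$ has smaller rank than $s$. After finitely many steps we reach
\[
s=s_0+\sum_kc_k\,x_k\otimes x_k,\qquad c_k>0,\qquad s_0+\I r\ge0,
\]
where $s_0(\beta,\beta)=0$ on the kernel of $r$. By Cauchy--Schwarz, $s_0$ satisfies the hypothesis of Proposition~\ref{prop:leaf}. Apply that proposition, and then Lemma~\ref{lem:heat} once for each $k$.

For \textit{i.)}, write $r=\sum_k(u_k\otimes v_k-v_k\otimes u_k)$ and take $s=\sum_k(u_k\otimes u_k+v_k\otimes v_k)$. Then $s+\I r=\sum_k(u_k-\I v_k)\otimes(u_k+\I v_k)\ge0$.
\end{proof}

\begin{corollary}\label{cor:cp}
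For every Hermitian twist $\F$ there is a series $P\in\U[[t]]$, $P=1+O(t)$, with the following property. For every $^*$-algebra $\A$ with $^*$-action and every positive functional $\omega_0$ of a matrix algebra over $\A$, the functional $a\mapsto\omega_0(P\acts a)$ is positive for $\star_\F$. In particular, $\star_\F$ is a completely positive deformation.
\end{corollary}

\begin{proof}
Choose $P$ such that \eqref{eq:equiv} is strongly positive. Matrix algebras carry the entrywise $^*$-action, and $P\acts(a^*\star_\F a)=(P\acts a)^*\star_{\F'}(P\acts a)$.
\end{proof}

\begin{corollary}\label{cor:exist}
Let $r\in\Lambda^2\g$ be a classical $r$-matrix, and let $s\in\Sym^2\g$. A strongly positive twist with first order term $\frac12(s+\I r)$ exists if and only if $s+\I r\ge0$.
\end{corollary}

\begin{proof}
The image of $r$ is a finite-dimensional subalgebra on which $r$ is non-degenerate. The Fedosov construction with zero symmetric part gives a Hermitian twist $1\otimes1+\frac{\I t}2r+O(t^2)$ on it \cite[Thm.~4.5, Props.~4.9 and 6.2]{ESW}. Apply Theorem~\ref{thm:field}.
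\end{proof}

\begin{example}\label{ex:KT}
Let $\g$ be the real Lie algebra with basis $e_1,\dots,e_4$ whose only non-zero bracket is $[e_1,e_2]=e_3$. Its group has a compact quotient with first Betti number $3$ \cite{Thu}, so $\g$ has no Kähler structure. Nevertheless, $r=e_1\wedge e_3+e_2\wedge e_4$ is an $r$-matrix, where $u\wedge v=u\otimes v-v\otimes u$. For $s=\sum e_k\otimes e_k$, the tensor $s+\I r$ is positive of rank two, as it would be for a Kähler structure. By Corollary~\ref{cor:exist}, $\frac12(s+\I r)$ is the first order term of a strongly positive twist.
\end{example}

\section{Strongly Positive Twists over Ordered Rings}\label{sec:ring}

Now $\R$ is any ordered ring containing $\mathbb Q$, and $\g$ is free with basis $e_1,\dots,e_n$. Let $x^1,\dots,x^n\in\M$ be real elements such that the $dx^j$ form the dual basis. Define the $\C[[t]]$-linear map
\[
\Theta\colon\C[[t]][[y^1,\dots,y^n]]\longrightarrow\Q,\qquad\sum a_\alpha y^\alpha\mapsto\sum a_\alpha x^{(\alpha)} .
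\]
It is real, and continuous by Lemma~\ref{lem:nil}. Modulo $t$ it is an isomorphism of topological algebras $\C[[y]]\to\Fun$, by the PBW theorem and the formal inverse function theorem. A geometric series in $t$ shows that $\Theta$ is a homeomorphism.

Give $y^j$ weight $1$ and $t$ weight $2$. Let $\Q_k$ be the image of the series whose terms all have weight at least $k$. It is an open submodule, and $\Q_1=\M$. Let $\circ$ be the Weyl--Moyal product for $\rho=tr$.

\begin{lemma}\label{lem:graded}
If $\Theta a\in\Q_k$ and $\Theta b\in\Q_l$, then $\Theta a\star\Theta b-\Theta(a\circ b)\in\Q_{k+l+1}$.
\end{lemma}

\begin{proof}
Let $\Q_k'\supseteq\Q_k$ be the closed span of the words $t^mx^{j_1}\star\cdots\star x^{j_p}$ with $2m+p\ge k$. This filtration is multiplicative. By \eqref{eq:comm},
\[
[x^j,x^k]-\I t\,r^{jk}\in t\M\subseteq\Q_3' .
\]
So in the associated graded algebra the $x^j$ satisfy the canonical commutation relations, and their symmetrized monomials span it and multiply according to $\circ$. It remains to see that $\Q_k'=\Q_k$. The submodule $\Q_k+\Q_{k+1}'$ is open, hence closed, and it contains all words of weight at least $k$. So it equals $\Q_k'$. Iterating gives $\Q_k'=\Q_k+\Q_l'$ for all $l>k$, and $\Q_l'\subseteq\Q_k$ for large $l$ by Lemma~\ref{lem:nil}.
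\end{proof}

\begin{theorem}[Ordered rings]\label{thm:ring}
Let $\g$ be free of finite rank over $\R$, let $\F$ be a Hermitian twist with $r$-matrix $r$, and let $s\in\Sym^2\g$. Assume one of the following:
\begin{romlist}
\item $s+\I r>0$.
\item $s+\I r\ge0$, and the matrix $(r^{jk})$ is invertible over $\R$.
\end{romlist}
Then $\F$ is $^*$-equivalent to a strongly positive twist with first order term $\frac12(s+\I r)$. In particular, every Hermitian twist is $^*$-equivalent to a strongly positive one, and Corollary~\ref{cor:cp} holds over $\R$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the Gaussian with $\sigma=ts$, and put $\omega=\gamma\Theta^{-1}$. It maps $\Q_k$ into $t^{\lceil k/2\rceil}\C[[t]]$. By Lemma~\ref{lem:graded}, $\omega(x^j\star x^k)=\frac t2(s+\I r)^{jk}+O(t^2)$. In view of Lemma~\ref{lem:state}, it suffices to show that $\omega$ is positive for a suitable choice of the $x^j$.

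In case \textit{i.)} any choice works. For $f\neq0$, let $a$ be the part of $\Theta^{-1}f$ of lowest weight, say $k$. Then
\[
\omega(\bar f\star f)=\gamma(\bar a\circ a)+O(t^{k+1}).
\]
Since $Ga$ is non-zero and homogeneous of weight $k$, formula \eqref{eq:wick} gives $\gamma(\bar a\circ a)=ct^k$ with $c>0$.

In case \textit{ii.)} we correct the $x^j$. Put $\{\cdot,\cdot\}=(\I t)^{-1}[\cdot,\cdot]$, so that $\{\Q_k,\Q_l\}\subseteq\Q_{k+l-2}$. On the graded algebra, $\{x^j,\cdot\}$ acts as $\partial^j=r^{jk}\partial_k$. As $r$ is invertible, these are the partial derivatives for a linear system of coordinates. Suppose that
\[
\{x^j,x^k\}-r^{jk}\in\Q_m
\]
for all $j,k$, which is true for $m=1$. Let $e^{jk}$ be the part of weight $m$ of this difference. The Jacobi identity gives $\partial^je^{kl}+\partial^ke^{lj}+\partial^le^{jk}=0$. By the polynomial Poincaré lemma, $e^{jk}=\partial^jv^k-\partial^kv^j$ with real $v^j$ of weight $m+1$. Replacing $x^j$ by $x^j-\Theta v^j$ leaves $dx^j$ unchanged and increases $m$ by one. In the limit, $[x^j,x^k]=\I t\,r^{jk}$. For these coordinates $\Theta$ is an isomorphism of $^*$-algebras, so $\omega$ is positive by \eqref{eq:wick}.

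Finally, $s=(1+\sum_{j,k}|r^{jk}|)\sum_le_l\otimes e_l$ satisfies \textit{i.)} by diagonal dominance.
\end{proof}

The invertibility in \textit{ii.)} cannot be dropped, nor even weakened to $\det r\ne0$. To see this, let $\R=\mathbb Q[\alpha,\beta]$ with any ordering, and put
\[
a_1=\beta(\alpha+\beta),\qquad a_2=\alpha(\alpha+\beta),\qquad a_3=-\alpha\beta,
\]
so that $a_1a_2+a_2a_3+a_3a_1=0$. Let $\g$ have the basis $u_1,u_2,u_3,v_1,v_2,v_3$, where the $v_l$ are central and $[u_j,u_k]=\sum_l\varepsilon_{jkl}v_l$. Define $s$ and $r$ by
\begin{equation}\label{eq:example}
s+\I r=\sum_k(u_k-\I a_kv_k)\otimes(u_k+\I a_kv_k)\ge0 .
\end{equation}
Then $r=\sum_ka_k\,u_k\wedge v_k$, and Lemma~\ref{lem:exampletwist} exhibits a Hermitian twist with this $r$-matrix.

\begin{proposition}\label{prop:counter}
For \eqref{eq:example}, no strongly positive twist over $\R$ has first order term $\frac12(s+\I r)$.
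\end{proposition}

\begin{proof}
Suppose that $\F$ is such a twist. Let $U^k,V^k\in\Fun$ be the coordinates dual to $u_k,v_k$ which vanish on all symmetrized PBW monomials of degree different from $1$. For $\C$-linear combinations $f,g,h$ of these, let $T(f,g,h)\in\C$ be the coefficient of $t^2$ in $\delta(f\star g\star h)$.

We first record the symmetries of $T$. For real arguments, $\overline{T(f,g,h)}=T(h,g,f)$. Writing $[f,g]=\I t\{f,g\}+O(t^2)$ with $\{f,g\}\in\Fun$, we have
\begin{align*}
T(f,g,h)-T(g,f,h)&=\I F_1(d\{f,g\},dh),\\
T(h,f,g)-T(h,g,f)&=\I F_1(dh,d\{f,g\}).
\end{align*}
Here $d\{f,g\}(X)=\frac12[\Delta(X),r](df,dg)$. This gives
\[
d\{U^j,U^k\}=d\{U^j,V^k\}=0,\qquad d\{V^k,V^l\}=-\tfrac12(a_k+a_l)\sum_j\varepsilon_{jkl}\,dU^j .
\]
So an argument $U^j$ can be moved freely within $T$. For distinct $j,k,l$ it follows that
\begin{equation}\label{eq:T}
S_k:=T(U^j,V^k,U^l)\in\R,\qquad\operatorname{Im}T(U^j,V^k,V^l)=-\tfrac18(a_k+a_l)\varepsilon_{jkl}.
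\end{equation}

Now we use positivity. The differential of $n_k=V^k-\I a_kU^k$ is in the kernel of $F_1$, so $\delta(\bar n_k\star n_k)=O(t^2)$. By Cauchy--Schwarz, $\delta(\bar n_k\star f)=O(t^3)$ whenever $\delta(\bar f\star f)=O(t^3)$. Let $h\in\M$. By Lemma~\ref{lem:necessary}, this applies to $f=\bar h\star h\star n_k$. The conclusion says that it also applies to $f=h\star n_k$. Therefore $\delta(\bar n_j\star h\star n_k)=O(t^3)$ for all $j,k$.

In particular, $T(\bar n_1,V^2,n_3)=T(\bar n_2,V^1,n_3)=0$. Moreover, $T(V^1,V^2,n_3)=T(V^2,V^1,n_3)$, because $F_1(\cdot,dn_3)=0$. Subtracting, we get $a_1T(U^1,V^2,n_3)=a_2T(U^2,V^1,n_3)$. By \eqref{eq:T}, the imaginary part of this equation reads
\[
a_2a_3S_1-a_3a_1S_2=\tfrac18a_1a_2 .
\]
The same holds after a cyclic permutation of the indices. Dividing two of these equations by $\alpha\beta(\alpha+\beta)$ gives
\[
-\alpha S_1+\beta S_2=\tfrac18(\alpha+\beta),\qquad\beta S_2+(\alpha+\beta)S_3=\tfrac18\alpha .
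\]
Compare the linear terms. The first equation says that the polynomial $S_2$ has constant term $\frac18$, and the second says that it has constant term $-\frac18$. This is a contradiction.
\end{proof}

\appendix
\section{Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
Fix $u\in\U$ and $N\ge1$. We have
\[
(f_1\star\cdots\star f_k)(u)=(f_1\otimes\cdots\otimes f_k)\bigl(\Delta^{(k)}(u)\F^{(k)}\bigr).
\]
Here $\Delta^{(k)}\colon\U\to\U^{\otimes k}$ is the iterated coproduct, and $\F^{(k)}$ is a product of $k-1$ factors, each obtained from $\F$ by applying coproducts and tensoring with $1$. Let $m$ bound the total PBW degrees of $F_1,\dots,F_{N-1}$. Coproducts do not raise the total degree. Hence, modulo $t^N$, the tensor $\Delta^{(k)}(u)\F^{(k)}$ has total degree at most $m'=\deg u+Nm$, independently of $k$. Each basis tensor occurring in it then has at least $k-m'$ factors equal to $1$. If all $f_j$ lie in $\M$, each such factor contributes a power of $t$. So the value lies in $t^N\C[[t]]$ once $k\ge m'+N$.
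\end{proof}

\begin{lemma}\label{lem:exampletwist}
In the situation of \eqref{eq:example}, put $w_k=a_kv_k$ and $A=\sum_{j,k}w_j[u_j,u_k]\otimes w_k$. Then
\[
\F=\exp\Bigl(\tfrac{\I t}2\,r+\tfrac{t^2}{24}(A+\flip A)\Bigr)
\]
is a Hermitian twist with $r$-matrix $r$.
\end{lemma}

\begin{proof}
Only the first equation in \eqref{eq:twist} needs checking. With summation over $j$ and $k$, consider the central elements
\[
B_1=[u_j,u_k]\otimes w_j\otimes w_k,\quad B_2=w_j\otimes[u_j,u_k]\otimes w_k,\quad B_3=w_j\otimes w_k\otimes[u_j,u_k].
\]
Then $[r_{12},r_{13}]=B_1$, $[r_{12},r_{23}]=-B_2$ and $[r_{13},r_{23}]=B_3$. The relation $a_1a_2+a_2a_3+a_3a_1=0$ gives $B_1+B_3=B_2$.

Write $\partial c$ for the left side of \eqref{eq:cocycle} minus its right side. Then $\partial A=B_1+B_2$ and $\partial(\flip A)=B_2+B_3$. By the Baker--Campbell--Hausdorff formula, the logarithms of the two sides of the twist equation differ by
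\[
-\tfrac{t^2}8\bigl((B_2-B_1)-(B_3-B_2)\bigr)+\tfrac{t^2}{24}\,\partial(A+\flip A)=-\tfrac{t^2}8B_2+\tfrac{t^2}8B_2=0 .\qedhere
\]
\end{proof}

\end{document}
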